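\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}

\title{Finite-Memory Learning of a Switching State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how well a finite automaton can track a binary state that switches with a small probability $\eps$ in each period, a problem that Hellman and Cover left unsolved in 1970. For every finite signal structure with full support, we give a formula for the least long-run error with $m$ memory states. The formula is asymptotically exact as $\eps\to0$, uniformly in $m$. It yields two sharp memory thresholds, one for attaining the order of the Bayesian error and one for attaining its constant. For symmetric binary signals, we evaluate the formula explicitly and exhibit an asymptotically optimal automaton.
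\end{abstract}

\maketitle

\section{Introduction}

A decision maker with limited memory must compress all that she has seen into one of a few internal states. If the truth is fixed, she can compensate with patience: she ignores all but the strongest evidence and almost never leaves her most confident states. If the truth changes from time to time, patience is costly, because every change is followed by a long run of mistakes. How small can her error be, and how much memory does she need to do as well as a Bayesian who remembers everything?

The classical example is due to \citet{Tsetlin}. An animal repeatedly chooses between two sites, one of which offers food more often than the other, and the sites occasionally exchange roles. Tsetlin modeled the animal as a counter, and found that the counter can be too deep as well as too shallow. This leaves open the best performance among \emph{all} automata of a given size. For a fixed state, that question was answered by \citet{HCa}. When they presented their answer as a solution to Tsetlin's design problem, they noted that ``problems involving Markov switching hypotheses and multiple hypotheses remain unsolved'' \citep{HCb}.

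We solve the problem of two symmetrically switching hypotheses when switches are rare. Our main result (Theorem \ref{thm:main}) determines the least error of an $m$-state automaton up to a factor $1+o(1)$ as the switching probability $\eps$ vanishes. No relation between $m$ and $\eps$ is assumed. The formula reduces to that of Hellman and Cover when memory is scarce, and to the error of the Bayesian filter when memory is abundant.

Two thresholds lie between these extremes (Theorem \ref{thm:thresholds}). Suppose that $m\sim c\log(1/\eps)$. The least error has the Bayesian order $\eps\log(1/\eps)$ if and only if $c>2/R$, where $R$ is the range of the log-likelihood ratio of a signal. It also has the Bayesian constant if and only if $c\ge2/h$, where $h$ is the span of the lattice generated by that log-likelihood ratio. If there is no such lattice, no finite $c$ suffices.

For example, let each signal match the state with probability $0.8$. The thresholds are then $\log_4(1/\eps)$ and $2\log_4(1/\eps)$ states. Halfway between them, the best automaton errs asymptotically about $1.48$ times as often as a Bayesian. The error of Tsetlin's counter with the same memory is at least of order $\eps^{3/4}$.

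The proof rests on a balance condition. The chance of a switch pulls beliefs toward indifference in every period, and in a steady state the signals must undo this pull. We impose this balance separately at every level of belief, and show that the resulting inequalities are necessary and sufficient for an automaton to exist. A memory state contributes only at levels that one signal can reach from the belief it represents. Designing an automaton thus becomes a deterministic problem: cover an interval with $m$ weighted translates of one function, using the least total weight.

Finally, we solve this covering problem in Tsetlin's environment, and we find the exact error exponent for Gaussian signals, where the relevant memory scale is $\sqrt{\log(1/\eps)}$.

\subsection*{Related Literature}
The closest work is that of \citet{HCa}, from which we take the idea of ordering memory states by their likelihood ratios and bounding the gaps between them. \citet{CFH} and \citet{Wilson} keep the state fixed, with a finite and a geometric horizon respectively. \citet{BOS} survey the area.

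With a switching state, \citet{MS} characterize environments in which two memory states are optimal and show that further states need not have positive value. \citet{CGH} study the behavioral biases that bounded memory produces in such environments. In a related decision problem, \citet{HPS} give a family of automata that becomes optimal as switches become rare and memory grows. To our knowledge, no earlier result gives matching bounds over all automata as the memory and the persistence of the state grow together.

Without a memory constraint, the error was found by \citet{KZ}. Recently, \citet{PN} studied sliding-window rules for rare switches, and \citet{FM} and \citet{KES} studied the memory needed for prediction and control in partially observed models. Our question concerns the exact leading term of the error among all automata of a given size.

Our balance condition has two antecedents. With the same state process, \citet[proof of Proposition 3]{Huang} bounds how often a Bayesian belief crosses $1/2$ by setting the decay of its distance from $1/2$ against what the crossings restore. Proposition \ref{prop:balance} is a balance of this kind at all levels at once. Its sufficiency comes from the comparison of experiments of \citet{Blackwell}.

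\section{Model}\label{sec:model}

The state $\theta_t\in\{+1,-1\}$ is a Markov chain that starts from the uniform distribution and switches with probability $\eps\in(0,1/2)$ in each period. Given the states, the signals $s_1,s_2,\ldots$ are independent, and $s_t$ has law $P_+$ or $P_-$ according to the sign of $\theta_t$. These laws are distinct and mutually absolutely continuous, and we write $\E_\pm$ for their expectations. Except in Section \ref{sec:gauss}, the set of signals is finite.

Let $Z:=\log(dP_+/dP_-)$ be the log-likelihood ratio (LLR) of a signal, with largest value $\overline z>0$ and smallest value $\underline z<0$. Put
\[
R:=\overline z-\underline z,\qquad D_+:=\E_+[Z],\qquad D_-:=\E_-[-Z].
\]
Let $h$ be the largest positive number such that all values of $Z$ lie in $h\mathbb Z$, and let $h=0$ if there is none.

An \emph{automaton} has a memory $X_t\in\{1,\ldots,m\}$. It starts in a given memory state, draws $X_t$ from a time-invariant rule $\sigma(\cdot\mid X_{t-1},s_t)$, and takes the action $d(X_t)\in\{+1,-1\}$. Its \emph{error} is
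\[
\lim_{n\to\infty}\frac1n\sum_{t=1}^n\Prob[d(X_t)\ne\theta_t].
\]
We denote by $\Err(m,\eps)$ the infimum of the error over all automata with $m$ memory states. The signal laws are fixed throughout, and $f\sim g$ means that $f/g\to1$.

\subsection*{Stationary Beliefs}
The pair $(\theta_t,X_t)$ is a finite Markov chain, so the error is the probability of a mistake under one of its stationary laws. Such a law is described by the probability vectors
\[
\bar a_i:=\Prob[X_t=i\mid\theta_t=+1],\qquad \bar b_i:=\Prob[X_t=i\mid\theta_t=-1].
\]
Call $(\bar a,\bar b)$ \emph{attainable} if it is stationary for some $\sigma$. Optimizing over $d$ shows that $\Err(m,\eps)$ is the infimum of $\frac12\sum_i\min(\bar a_i,\bar b_i)$ over attainable pairs.\footnote{Given $d$ and a stationary law, some recurrent class has an error no larger than that law. If the class contains $(\theta,i)$, an automaton started at $i$ enters it in one step, since $(+1,i)$ and $(-1,i)$ have the same possible successors.}

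The laws of $X_t$ given the \emph{next} state $\theta_{t+1}$ are
\begin{equation}\label{eq:mix}
a:=(1-\eps)\bar a+\eps\bar b,\qquad b:=(1-\eps)\bar b+\eps\bar a.
\end{equation}
We discard memory states of probability zero and call $\ell_i:=\log(a_i/b_i)$ the LLR of memory state $i$. It is convenient to measure performance by
\[
r:=\frac12\sum_i\min(a_i,b_i)=\eps+(1-2\eps)\cdot\frac12\sum_i\min(\bar a_i,\bar b_i).
\]
Every attainable pair has $r\ge\eps$ and $r\ge\Err(m,\eps)$, and some attainable pair has $r\le\Err(m,\eps)+2\eps$.

\section{Fixed States and Unlimited Memory}

Two known results serve as benchmarks. Neither is needed to prove our formula. If the state never switches, the infimum of the error with $m\ge2$ memory states is
\begin{equation}\label{eq:HC}
\frac{1}{1+e^{\Lambda_m}},\qquad\text{where}\quad\Lambda_m:=\frac{(m-1)R}{2}
\end{equation}
\citep{HCa}. Neighboring memory states can differ in LLR by at most $R$, so $\Lambda_m$ is the greatest confidence that can be reached in both directions.

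If memory is unlimited, the least error as $\eps\to0$ is
\begin{equation}\label{eq:KZ}
(1+o(1))\,C_\infty\,\eps\log\frac1\eps,\qquad\text{where}\quad C_\infty:=\frac12\Big(\frac1{D_+}+\frac1{D_-}\Big)
\end{equation}
\citep{KZ}. After a switch, the Bayesian LLR must travel a distance of about $\log(1/\eps)$, and it does so at speed $D_+$ or $D_-$.

\section{The Main Result}

Define two nonnegative functions of a real variable by
\[
K_\pm(x):=\min(1,e^x)-\E_\pm\big[\min(1,e^{x\mp Z})\big].
\]
Finitely many points $x_i\in\mathbb R$ with weights $w_i\ge0$ form a \emph{$K$-cover} of an interval $I$ if
\[
\sum_iw_iK(\lambda-x_i)\ge1\qquad\text{for all }\lambda\in I.
\]
Let $W_\pm(n,\Lambda)$ be the infimum of $\sum_iw_i$ over $K_\pm$-covers of $[0,\Lambda]$ with at most $n$ points, where $\inf\emptyset=\infty$. The cost per unit length of covering with $\nu\ge0$ points per unit length is
\[
\kappa_\pm(\nu):=\lim_{\Lambda\to\infty}\frac{W_\pm(\lfloor\nu\Lambda\rfloor,\Lambda)}{\Lambda}.
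\]
Finally, put
\[
C(c):=\min_{\nu_++\nu_-=c}\frac{\kappa_+(\nu_+)+\kappa_-(\nu_-)}2,\qquad C(\infty):=C_\infty.
\]
This function depends only on the signal laws. Lemma \ref{lem:kappa} shows that it is well defined, and finite exactly when $c>2/R$.

\begin{theorem}\label{thm:main}
Let
\[
\Phi(m,\eps):=\inf_{\Lambda>0}\left\{\frac1{1+e^\Lambda}+\eps\,\Lambda\,C\Big(\frac{m-1}\Lambda\Big)\right\}.
\]
Then
\[
\lim_{\eps\to0}\ \sup_{m\ge2}\left|\frac{\Err(m,\eps)}{\Phi(m,\eps)}-1\right|=0.
\]
\end{theorem}

The variable $\Lambda$ is the greatest confidence that the automaton allows itself. The first term is the error made at that confidence. The second is the frequency of switches times the delay in responding to one. More confidence lengthens the distance to be traveled after a switch. It also spreads the memory states more thinly, which slows the travel.

The next result describes the regimes of this formula. Let
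\[
\pi_\pm:=\min\{P_\pm[Z=\overline z],\,P_\pm[Z=\underline z]\},\qquad
\Gamma:=\frac1{16}\big(\pi_+^{-1/2}+\pi_-^{-1/2}\big)^2.
\]

\begin{theorem}\label{thm:thresholds}
Suppose that $\eps\to0$, $m\ge2$, and $m/\log(1/\eps)\to c\in[0,\infty]$.
\begin{enumerate}[(i)]
\item If $c<2/R$, then $\Err(m,\eps)\sim1/(1+e^{\Lambda_m})$.
\item If $c=2/R$, then $\Err(m,\eps)/(\eps\log(1/\eps))\to\infty$ and
\[
\Err(m,\eps)\sim\Psi(m,\eps):=\min_{\xi>0}\Big\{e^{\xi-\Lambda_m}+\frac{\Gamma\eps m^2}{\xi}\Big\}.
\]
\item If $c>2/R$, then $\Err(m,\eps)\sim C(c)\,\eps\log(1/\eps)$. Moreover, $C(c)=C_\infty$ if and only if $c\ge2/h$, where $2/0=\infty$.
\end{enumerate}
\end{theorem}

Below the first threshold, switching therefore costs nothing to first order relative to \eqref{eq:HC}. From the second threshold on, the memory constraint costs nothing to first order relative to \eqref{eq:KZ}.

\section{Analysis}

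We first characterize attainable pairs and convert them to and from covers. We then study the cost of covers, and close with a sketch of how the pieces combine. Complete proofs are in the appendix.

\subsection{The Balance of Beliefs}
Since $\E_+[e^{-Z}]=1$, we have
\begin{equation}\label{eq:K}
K_+(x)=\begin{cases}\E_+[(e^{x-Z}-1)^+],&x\le0,\\ \E_+[(1-e^{x-Z})^+],&x\ge0.\end{cases}
\end{equation}
Thus $K_+$ is continuous, nondecreasing up to $0$, nonincreasing after $0$, and positive exactly on $(\underline z,\overline z)$. Its definition also gives
\begin{equation}\label{eq:dual}
\int K_+(x)\,dx=D_+,\qquad e^{\ell}K_+(\lambda-\ell)=e^\lambda K_-(\ell-\lambda).
\end{equation}
Exchanging the labels of the two states exchanges $K_+$ and $K_-$ and preserves $R$ and $h$.

For a pair of probability vectors, let $U_{a,b}(\lambda):=\sum_i\min(a_i,e^\lambda b_i)$. This is the least loss in guessing the state when the two mistakes have weights $1$ and $e^\lambda$.

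\begin{proposition}\label{prop:balance}
For any $\eps\in(0,1/2)$, a pair $(\bar a,\bar b)$ of probability vectors is attainable if and only if
\begin{equation}\label{eq:balance}
\sum_ia_iK_+(\lambda-\ell_i)\ \ge\ U_{a,b}(\lambda)-U_{\bar a,\bar b}(\lambda)\qquad\text{for all }\lambda\in\mathbb R.
\end{equation}
\end{proposition}

The right side is the value lost at level $\lambda$ because the state may switch. The left side is the value restored by one signal. Note that the transition rule no longer appears. The first consequence is that a good automaton produces a cover.

\begin{lemma}\label{lem:necessary}
Every attainable pair has the following properties.
\begin{enumerate}[(i)]
\item Consecutive LLRs of memory states differ by less than $R$.
\item For every $\lambda\ge0$, each of the four numbers
\[
\frac1\eps\sum_ia_iK_+(-\lambda-\ell_i),\qquad\frac1\eps\sum_ib_iK_-(\ell_i-\lambda),\qquad
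\sum_{\ell_i\le-\lambda}b_i,\qquad\sum_{\ell_i\ge\lambda}a_i
\]
is at least $1-2re^\lambda$.
\end{enumerate}
\end{lemma}

Conversely, a cover produces an automaton, once the unused probability is placed in the two extreme memory states.

\begin{lemma}\label{lem:sufficient}
Let $\eps\to0$, and let $m$, $\Lambda$, points $-\Lambda=\ell_1\le\cdots\le\ell_n=\Lambda$ with $n\le m$, and weights $w_i\ge0$ depend on $\eps$. Suppose that $\Lambda$ is bounded away from zero and that
\begin{gather}
\sum_iw_i\max(1,e^{\ell_i})K_+(\lambda-\ell_i)\ge1+e^\lambda\qquad\text{for all }|\lambda|\le\Lambda,\label{eq:cover}\\
\eps e^\Lambda+\eps\sum_iw_ie^{|\ell_i|}\to0.\label{eq:budget}
\end{gather}
Then, for all small $\eps$,
\[
\Err(m,\eps)\le\frac1{1+e^\Lambda}+\frac\eps2\sum_iw_i.
\]
\end{lemma}

For $\lambda\le-R$, condition \eqref{eq:cover} reads $\sum_iw_iK_+(\lambda-\ell_i)\ge1+e^{-|\lambda|}$. For $\lambda\ge R$, by \eqref{eq:dual}, it reads $\sum_iw_iK_-(\ell_i-\lambda)\ge1+e^{-|\lambda|}$. Up to the factor $1+e^{-|\lambda|}$, it asks for a $K_+$-cover on the left and the reflection of a $K_-$-cover on the right.

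\subsection{Bounds on Covering Costs}
In this subsection, $K,W,\kappa,D,\pi$ all carry the same subscript, either $+$ or $-$. The first lemma treats covers whose gaps are almost as wide as possible.

\begin{lemma}\label{lem:wide}
\begin{enumerate}[(i)]
\item As $u\downarrow0$, we have $K(x)+K(x-R+u)\ge(1-o(1))\pi u$ uniformly in $x\in[0,R-u]$.
\item Let $x_0\le\cdots\le x_n$, with $n\ge1$, be consecutive points of a $K$-cover of $[x_0,x_n]$, and put $y:=nR-(x_n-x_0)$. Then all gaps between these points are less than $R$. If $n\to\infty$ and $y/n\to0$, their total weight is at least $(1-o(1))\,n^2/(\pi y)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:kappa}
\begin{enumerate}[(i)]
\item The function $\kappa$ is infinite on $[0,1/R]$. On $(1/R,\infty)$ it is finite, convex and nonincreasing, with limit $\kappa(\infty):=1/D$. If $\Lambda\to\infty$ and $n/\Lambda\to\nu\in[0,\infty]$, then $W(n,\Lambda)/\Lambda\to\kappa(\nu)$.
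\item As $s\downarrow0$, we have $\kappa(1/R+s)\sim1/(\pi R^3s)$.
\item For finite $\nu$, we have $\kappa(\nu)=1/D$ if and only if $h>0$ and $\nu\ge1/h$.
\end{enumerate}
\end{lemma}

It follows that $C$ is nonincreasing, infinite on $[0,2/R]$, and finite and continuous on $(2/R,\infty]$. Part (iii) explains the second threshold: a cover of cost $1/D$ wastes nothing, which forces its points to be closed under Bayesian updating. We also record that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\min_{y_\pm>0,\ y_++y_-\le y}\Big\{\frac1{\pi_+y_+}+\frac1{\pi_-y_-}\Big\}=\frac{16\Gamma}y,
\end{equation}
with minimizers proportional to $y$. Part (ii) then gives $C(2/R+s)\sim8\Gamma/(R^3s)$. Substituting $s=2\xi/(R\Lambda)$, we obtain
\begin{equation}\label{eq:edge}
\Lambda\,C\Big(\frac{m-1}\Lambda\Big)\sim\frac{\Gamma m^2}\xi\qquad\text{if }m\to\infty,\ \Lambda=\Lambda_m-\xi,\ 0<\xi=o(m).
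\end{equation}

\subsection{Proof Sketch of Theorem \ref{thm:main}}
By Lemma \ref{lem:necessary}, the memory states of an automaton cover an interval of length about $\log(1/r)$ on each side of zero. Their weights are $\min(a_i,b_i)/\eps$, and these add up to $2r/\eps$. Above the first threshold, this already gives the sharp lower bound. At or below it, almost all gaps are close to $R$. We then account separately for the error in the extreme states and for the weight of the others, which Lemma \ref{lem:wide} controls. In each case Lemma \ref{lem:sufficient} supplies a matching automaton.

\section{When Signals Are Binary}

Suppose that $s_t\in\{+1,-1\}$ equals $\theta_t$ with probability $\alpha\in(1/2,1)$. This is Tsetlin's environment.\footnote{There, the action matching the state is rewarded with probability $\alpha$ and the other with probability $1-\alpha$, so either action generates a signal of this kind. Acting before the signal arrives changes the least error by at most $\eps$, which is negligible in Theorems \ref{thm:main} and \ref{thm:thresholds}.} With $L:=\log\frac\alpha{1-\alpha}$, we have $R=2L$ and $h=L$, so the thresholds are $c=1/L$ and $c=2/L$.

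\begin{proposition}\label{prop:binary}
For symmetric binary signals,
\[
C(c)=\begin{cases}
\dfrac{c}{2(1-\alpha)\,(e^{2L-2/c}-1)},&1/L<c\le2/L,\\[3mm]
\dfrac1{(2\alpha-1)L},&c\ge2/L.
\end{cases}
\]
\end{proposition}

Tsetlin's counter has memory states $-n,\ldots,-1,1,\ldots,n$, with $-1$ adjacent to $1$. It acts according to the sign of its memory state, and moves one step in the direction of each signal when it can. Its position is monotone in the signals, so its error is at least its error for a fixed state, which is $1/(1+e^{nL})$. Strictly between the thresholds, this exceeds the optimum by a power of $1/\eps$.

A small change repairs it. For $p\in(e^{-L},1]$, the \emph{$p$-counter} treats a signal that agrees with its current action as Tsetlin's counter does. It obeys a contrary signal only with probability $p$, and only with probability $p-e^{-L}$ in the two end states. Otherwise it stays put. The reluctance to leave end states is the device of \citet{HCa}.

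\begin{proposition}\label{prop:counter}
Let $\eps\to0$ and let $m\to\infty$ through even values, at any relative rate. There are $n\le m/2$ and $p$ such that the $p$-counter with $2n$ memory states has error $(1+o(1))\,\Err(m,\eps)$.
\end{proposition}

\section{When Signals Are Gaussian}\label{sec:gauss}

Proposition \ref{prop:balance}, Lemma \ref{lem:necessary}(ii) and Lemma \ref{lem:sufficient} do not use finiteness of the signal set. Suppose now that $s_t$ is normal with mean $\gamma\theta_t$ and variance one, where $\gamma>0$. The LLR is unbounded, so for a fixed state two memory states achieve an arbitrarily small error by waiting for extreme signals. A switching state limits how long one can wait.

\begin{proposition}\label{prop:gauss}
If $\eps\to0$ and $m/\sqrt{\log(1/\eps)}\to c\in(0,\infty)$, then $\Err(m,\eps)=\eps^{\beta+o(1)}$, where $\beta\in(0,1)$ solves
\[
\beta+\frac{\beta^2}{8\gamma^2c^2}=1.
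\]
\end{proposition}

\section{Conclusion}

When switches are rare, the least error of a finite automaton is determined by a covering problem on the line. The range of the signal LLR decides how much memory is needed to reach the order of the Bayesian error, and its arithmetic decides how much is needed to reach the constant.

Our formula is asymptotic in $\eps$. For fixed $\eps$, Proposition \ref{prop:balance} describes the feasible set exactly, but we do not have a closed form for the optimum. For general signals we have evaluated $C$ only asymptotically near the first threshold and exactly from the second on. With three or more states, beliefs are no longer ordered, and the corresponding problem remains open.

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Proposition \ref{prop:balance}]
We use the following theorem of \citet{Blackwell}. Given pairs of probability measures $(A,B)$ and $(A',B')$, the second on a finite set, a single Markov kernel maps $A$ to $A'$ and $B$ to $B'$ if and only if
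\[
\int\min(dA,e^\lambda dB)\le\int\min(dA',e^\lambda dB')\qquad\text{for all }\lambda\in\mathbb R.
\]
The pair $(\bar a,\bar b)$ is stationary for $\sigma$ exactly when $\sigma$ maps $A=a\otimes P_+$ to $\bar a$ and $B=b\otimes P_-$ to $\bar b$. For these measures,
\[
\int\min(dA,e^\lambda dB)=\sum_ia_i\,\E_+[\min(1,e^{\lambda-\ell_i-Z})]=U_{a,b}(\lambda)-\sum_ia_iK_+(\lambda-\ell_i).\qedhere
\]
\end{proof}

Write $J(\lambda)$ for the right side of \eqref{eq:balance}, and $a(S):=\sum_{i\in S}a_i$. For any set $S$ of memory states, \eqref{eq:mix} gives
\[
\big[a(S)+e^\lambda b(S^c)\big]-\big[\bar a(S)+e^\lambda\bar b(S^c)\big]=\eps(1+e^\lambda)\big(\bar b(S)-\bar a(S)\big).
\]
The first bracket has minimum $U_{a,b}(\lambda)$, attained at $S_\lambda:=\{i:\ell_i\le\lambda\}$. The second has minimum $U_{\bar a,\bar b}(\lambda)$, attained at $\bar S_\lambda:=\{i:\bar a_i\le e^\lambda\bar b_i\}$. Also $b-a=(1-2\eps)(\bar b-\bar a)$, and $b(S_\lambda)\ge a(S_\lambda)$, with strict inequality if $S_\lambda$ and its complement are nonempty. Hence
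\begin{equation}\label{eq:J}
b(S_\lambda)-a(S_\lambda)\ \le\ \frac{J(\lambda)}{\eps(1+e^\lambda)}\ \le\ \bar b(\bar S_\lambda)-\bar a(\bar S_\lambda).
\end{equation}
We also fix constants $\delta_0,k_0>0$ such that $K_+\ge k_0$ on $[-\delta_0,\delta_0]$.

\begin{proof}[Proof of Lemma \ref{lem:necessary}]
Suppose that $\ell$ and $\ell'\ge\ell+R$ are consecutive LLRs. At $\lambda=\ell+\overline z\in(\ell,\ell')$, the left side of \eqref{eq:balance} vanishes, while $J(\lambda)>0$ by \eqref{eq:J}. This proves (i).

For (ii), let $S=S_{-\lambda}$. On $S$ we have $a_i=\min(a_i,b_i)$, and off $S$ we have $b_i\le e^\lambda\min(a_i,b_i)$. Therefore
\[
b(S)-a(S)=1-b(S^c)-a(S)\ge1-2re^\lambda.
\]
This bounds the third number and, by \eqref{eq:balance} and \eqref{eq:J}, the first. Exchanging the labels of the states gives the other two.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sufficient}]
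Start with $a_i^0:=\eps w_i\max(1,e^{\ell_i})$ and $b_i^0:=e^{-\ell_i}a_i^0$. By \eqref{eq:budget}, both vectors have total mass $o(1)$. Let $q,q'$ solve
\[
e^{-\Lambda}q+q'=1-\sum_ia_i^0,\qquad q+e^{-\Lambda}q'=1-\sum_ib_i^0.
\]
Since $\Lambda$ is bounded away from zero, both equal $1/(1+e^{-\Lambda})+o(1)$, so eventually both exceed $1/3$. Moreover, $q+q'\le2/(1+e^{-\Lambda})$.

Add $(e^{-\Lambda}q,q)$ to $(a_1^0,b_1^0)$ and $(q',e^{-\Lambda}q')$ to $(a_n^0,b_n^0)$, and discard points with no mass. This gives probability vectors $a,b$ with LLRs $\ell_i$ and
\[
r=\frac{e^{-\Lambda}(q+q')}2+\frac\eps2\sum_iw_i\le\frac1{1+e^\Lambda}+\frac\eps2\sum_iw_i.
\]
Define $\bar a,\bar b$ by inverting \eqref{eq:mix}. Then $\bar a_i=a_i(1+O(\eps e^\Lambda))$ and $\bar b_i=b_i(1+O(\eps e^\Lambda))$. For small $\eps$, these are therefore probability vectors with $|\log(\bar a_i/\bar b_i)|<\Lambda+\delta_0$.

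It remains to check \eqref{eq:balance}. If $|\lambda|>\Lambda+\delta_0$, then $\bar S_\lambda$ or its complement is empty, and $J(\lambda)\le0$ by \eqref{eq:J}. Otherwise we use $J(\lambda)\le\eps(1+e^\lambda)$. For $|\lambda|\le\Lambda$, the inequality follows from \eqref{eq:cover}. For $-\Lambda-\delta_0\le\lambda<-\Lambda$, memory state $1$ contributes at least $k_0e^{-\Lambda}/3\ge2\eps$. For $\Lambda<\lambda\le\Lambda+\delta_0$, memory state $n$ contributes at least $k_0/3\ge2\eps e^{\Lambda+\delta_0}$. Both estimates hold eventually because $\eps e^\Lambda\to0$.
\end{proof}

By symmetry, it suffices to prove the next two lemmas for $K=K_+$.

\begin{proof}[Proof of Lemma \ref{lem:wide}]
By \eqref{eq:K}, as $u\downarrow0$,
\begin{equation}\label{eq:slopes}
K(\overline z-u)\sim P_+[Z=\overline z]\,u,\qquad K(\underline z+u)\sim P_+[Z=\underline z]\,u.
\end{equation}
For (i), if $x\le\overline z-u$, the first term is at least $K(\overline z-u)$. If $x\ge\overline z$, the second is at least $K(\underline z+u)$. If $x=\overline z-s$ with $0<s<u$, the sum is $K(\overline z-s)+K(\underline z+u-s)$. In each case \eqref{eq:slopes} gives the claim.

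For (ii), put $u_k:=R-(x_{k+1}-x_k)$, so that $\sum_ku_k=y$. Each $u_k$ is positive, since otherwise no point would contribute at $x_k+\overline z\in[x_k,x_{k+1}]$. Call $k\in\{1,\ldots,n-2\}$ good if $u_{k-1},u_k,u_{k+1}\le\sqrt{y/n}$. By Markov's inequality, $n-o(n)$ indices are good.

For good $k$ and small $y/n$, only $x_{k+1}$ contributes at $x_k+\overline z$, and only $x_k$ contributes at $x_{k+1}+\underline z$. Both levels lie in $[x_k,x_{k+1}]$, so
\[
w_{k+1}K(\underline z+u_k)\ge1,\qquad w_kK(\overline z-u_k)\ge1.
\]
Use the inequality that corresponds to the smaller slope in \eqref{eq:slopes}, and sum over good $k$. The total weight is at least $(1-o(1))\pi^{-1}\sum_{k\text{ good}}1/u_k$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kappa}]
\emph{Parts (i) and (ii).} Placing covers side by side shows that
\[
W(n+n',\Lambda+\Lambda')\le W(n,\Lambda)+W(n',\Lambda').
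\]
For $g\in(0,R)$ we have $W(1,g)<\infty$, so by Fekete's lemma $\tau(g):=\lim_nW(n,ng)/n$ exists and is finite. The function $\tau$ is nondecreasing and midpoint convex, hence convex and continuous. As $W$ is monotone in $\Lambda$, we get $W(n,\Lambda)/n\to\tau(g)$ whenever $n\to\infty$ and $\Lambda/n\to g$.

This proves the convergence in (i) for $\nu\in(1/R,\infty)$, with $\kappa(\nu)=\nu\tau(1/\nu)$. This function is convex because $\tau$ is, and nonincreasing because $W$ is nonincreasing in $n$.

Integrating the covering inequality gives $W(n,\Lambda)\ge\Lambda/D$. On the other hand, the Riemann sums $g\sum_jK(\lambda-jg)$ tend to $D$ uniformly in $\lambda$ as $g\to0$. Hence $\kappa(\nu)\to1/D$ as $\nu\to\infty$.

Equal spacing and Lemma \ref{lem:wide}(i) give $\tau(R-u)\le(1+o(1))/(\pi u)$. For the reverse bound, consider any cover of $[0,\Lambda]$ with at most $n$ points, where $\Lambda=n(R-u)$. The levels $\overline z$ and $\Lambda+\underline z$ are covered, so the points inside $[0,\Lambda]$ span more than $\Lambda-2R$. They thus have at least $(\Lambda-2R)/R$ gaps, and $y\le nu+2R$. Lemma \ref{lem:wide}(ii) gives $W(n,\Lambda)/n\ge(1-o(1))/(\pi u)$ as $u\to0$ and $nu\to\infty$. Thus $\tau(R-u)\sim1/(\pi u)$, which is (ii). The cases $\nu\le1/R$ and $\nu=\infty$ of (i) now follow by monotonicity in $n$.

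\emph{Part (iii).} If $h>0$, telescoping the definition of $K$ gives $\sum_{j\in\mathbb Z}K(\lambda-jh)=D/h$ for all $\lambda$. Weights $h/D$ on $h\mathbb Z\cap[-R,\Lambda+R]$ therefore cover $[0,\Lambda]$, and $\kappa(1/h)=1/D$.

Conversely, suppose that $\kappa(\nu)=1/D$ with $\nu<\infty$. Fix $\nu'>\nu$ and $T>8R$. Take covers of $[0,NT]$ with at most $\nu NT$ points and total weight $NT/D+o(N)$. The function $F:=\sum_iw_iK(\cdot-x_i)$ satisfies $\int_0^{NT}|F-1|=o(N)$. At least $(1-\nu/\nu')N$ of the $N$ windows $[jT,(j+1)T)$ contain at most $\nu'T$ points. On one of these windows, $\int|F-1|=o(1)$. Translate it to $[0,T)$.

The measures $\sum_{x_i\in[R,T-R]}w_i\delta_{x_i}$ have mass at most $(T+o(1))/D$. A subsequence converges weakly to a measure $\omega$ supported on at most $\nu'T$ points, and $K*\omega=1$ on $I:=(2R,T-2R)$. Let $\zeta$ be the law of $Z$ under $P_+$. In the sense of distributions, the function $k(x)=\min(1,e^x)$ satisfies $k''-k'=-\delta$, where $\delta$ is the unit mass at zero. Hence $K''-K'=\zeta-\delta$, and
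\[
\omega=\omega*\zeta\qquad\text{on }I.
\]
This is a local form of the equation of \citet{CD}. It shows that if $x$ is an atom of $\omega$, $z$ is a value of $Z$, and $x+z\in I$, then $x+z$ is an atom.

There is an atom $x_*$ within $R$ of $T/2$. Since $Z$ takes both signs, the set $\Sigma$ of finite sums of its values is $h\mathbb Z$ if $h>0$, and is dense if $h=0$. Any such sum can be ordered so that its partial sums stay within $R$ of the segment joining zero to the total: take a nonnegative term when the partial sum is at most the total, and a negative term otherwise. Thus every point of $(x_*+\Sigma)\cap(3R,T-3R)$ is an atom. It follows that $h>0$ and $(T-6R)/h-1\le\nu'T$. Let $T\to\infty$ and then $\nu'\downarrow\nu$.
\end{proof}

\section*{Proof of Theorems \ref{thm:main} and \ref{thm:thresholds}}

It suffices to consider sequences with $\eps\to0$ along which either $m$ is constant, or $m\to\infty$ and $m/\log(1/\eps)\to c\in[0,\infty]$. Every sequence with $\eps\to0$ has such a subsequence.

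For the lower bounds, fix attainable pairs with $r\le\Err+2\eps$, and let $\ell_{\min}$ and $\ell_{\max}$ be their extreme LLRs. When $r\to0$, put
\[
\Lambda':=\log(1/r)-\sqrt{\log(1/r)}.
\]
Then $re^{\Lambda'}\to0$, and Lemma \ref{lem:necessary}(ii) gives the following.
\begin{quote}
$(*)$ The points $\ell_i$ with weights $(1+o(1))a_i/\eps$ form a $K_+$-cover of $[-\Lambda',0]$. The points $-\ell_i$ with weights $(1+o(1))b_i/\eps$ form a $K_-$-cover of the same interval.
\end{quote}

\subsection*{Case 1: $m$ is constant}
Since $C((m-1)/\Lambda)$ is finite exactly when $\Lambda<\Lambda_m$, we have $\Phi\to1/(1+e^{\Lambda_m})$. For fixed $\Lambda\in(0,\Lambda_m)$, the $m$ equally spaced points from $-\Lambda$ to $\Lambda$ have gaps less than $R$. With large constant weights they satisfy \eqref{eq:cover} and \eqref{eq:budget}. Hence $\limsup\Err\le1/(1+e^{\Lambda_m})$.

For the lower bound we argue as \citet{HCa} do. Put $r_+:=a(S_0)$ and $r_-:=b(S_0^c)$, so that $r_++r_-=2r\le1$. We have $r_+\ge e^{\ell_{\min}}(1-r_-)$ and $r_-\ge e^{-\ell_{\max}}(1-r_+)$. If $r<1/2$, Lemma \ref{lem:necessary}(i) yields
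\[
e^{-2\Lambda_m}\le e^{\ell_{\min}-\ell_{\max}}\le\frac{r_+r_-}{1-2r+r_+r_-}\le\frac{r^2}{(1-r)^2}.
\]
So $r\ge1/(1+e^{\Lambda_m})$, which also holds if $r=1/2$. Thus $\Err\sim\Phi\sim1/(1+e^{\Lambda_m})$.

\subsection*{Case 2: $c>2/R$}
Taking $\Lambda=\log(1/\eps)$ gives $\Phi\le(C(c)+o(1))\eps\log(1/\eps)$. Any $\Lambda$ that does at least as well satisfies $\Lambda\ge(1-o(1))\log(1/\eps)$, because of the first term in $\Phi$. The second term is nondecreasing in $\Lambda$, and $C$ is continuous at $c$. Hence $\Phi\sim C(c)\eps\log(1/\eps)$.

\emph{Upper bound.} Define $\Lambda$ by $e^{-\Lambda}=\eps\sqrt{\log(1/\eps)}$, and fix finite $\nu_\pm>1/R$ with $\nu_++\nu_-<c$. By Lemma \ref{lem:kappa}, the interval $[-\Lambda+\sqrt\Lambda,-\sqrt\Lambda]$ has $K_\pm$-covers with at most $\nu_\pm\Lambda$ points and total weight $(\kappa_\pm(\nu_\pm)+o(1))\Lambda$. We may assume that their points lie within $R$ of this interval. Take the $K_+$-cover and the reflection of the $K_-$-cover, and multiply all weights by $1+e^{-\sqrt\Lambda}$. Then \eqref{eq:cover} holds for $\sqrt\Lambda\le|\lambda|\le\Lambda-\sqrt\Lambda$.

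On each of the three remaining subintervals of $[-\Lambda,\Lambda]$, add a grid that includes the endpoints and has spacing between $\delta_0/2$ and $\delta_0$. Give each new point weight $2e^{\delta_0}/k_0$. Now \eqref{eq:cover} holds throughout. We have added $O(\sqrt\Lambda)$ points and weight, so eventually there are at most $m$ points. Moreover,
\[
\sum_iw_ie^{|\ell_i|}=O(e^\Lambda)+O\big(\Lambda e^{\Lambda-\sqrt\Lambda}\big)=O(e^\Lambda),
\]
which gives \eqref{eq:budget}. Apply Lemma \ref{lem:sufficient} and optimize over $\nu_\pm$. By continuity of $C$, we obtain $\Err\le(C(c)+o(1))\eps\log(1/\eps)$.

\emph{Lower bound.} We now know that $\eps\le r=O(\eps\log(1/\eps))$, so $\Lambda'\sim\log(1/\eps)$. On $[-\Lambda',-R]$, only memory states with $\ell_i<0$ contribute to the first cover in $(*)$, and only those with $\ell_i>0$ contribute to the second. Let their numbers be $n_+$ and $n_-$ respectively. Then
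\[
2r\ge\sum_{\ell_i<0}a_i+\sum_{\ell_i>0}b_i\ge(1-o(1))\,\eps\,\big[W_+(n_+,\Lambda'-R)+W_-(n_-,\Lambda'-R)\big].
\]
Along any subsequence on which $n_\pm/\Lambda'\to\nu_\pm\in[0,\infty]$, we have $\nu_++\nu_-\le c$. Lemma \ref{lem:kappa}(i) therefore gives $r\ge(C(c)-o(1))\eps\log(1/\eps)$, and so $\Err\sim\Phi$. Together with Lemma \ref{lem:kappa}(iii), this also proves Theorem \ref{thm:thresholds}(iii).

\subsection*{Case 3: $m\to\infty$ and $c\le2/R$}
Here $\eps\le e^{-\Lambda_m+o(m)}$. Write $\Lambda=\Lambda_m-\xi$ in the definition of $\Phi$, where only $\xi>0$ gives a finite value. Taking $\xi=1$ and using \eqref{eq:edge} shows that $\Phi$ and $\Psi$ are at most $e^{-\Lambda_m+o(m)}$. In either problem, a choice within a factor two of optimal must then have $\xi=o(m)$. By \eqref{eq:edge}, it follows that $\Phi\sim\Psi$. Evaluating the second term of $\Psi$ at its minimizer also shows that $\Psi/(\eps m)\to\infty$.

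\emph{Upper bound.} Let $\xi=o(m)$ be the minimizer in $\Psi$, and let $\Lambda=\Lambda_m-\xi$. The first-order condition is
\begin{equation}\label{eq:foc}
\eps e^\Lambda=\frac{\xi^2}{\Gamma m^2}.
\end{equation}
Let $y_\pm$ attain the minimum in \eqref{eq:CS} for $y=2\xi$. Put $n_+:=\lfloor(m-1)/2\rfloor$, $n_-:=m-1-n_+$, and $u_\pm:=y_\pm/n_\pm$. Both $u_+$ and $u_-$ have exact order $\xi/m$. Starting at $-\Lambda$, lay out $n_+$ gaps of length $R-u_+$ and then $n_-$ gaps of length $R-u_-$. This gives $m$ points, the last of which is $\Lambda$. The spacing changes within $\xi+R$ of zero.

Let $B:=\xi+\sqrt m$. By Lemma \ref{lem:wide}(i), weights $(1+o(1))/(\pi_+u_+)$ on the negative points and $(1+o(1))/(\pi_-u_-)$ on the others ensure \eqref{eq:cover} for $B\le|\lambda|\le\Lambda$. Add the weight $Am/\xi$ to each of the $o(m)$ points in $[-B-R,B+R]$. For a large constant $A$, this ensures \eqref{eq:cover} for $|\lambda|\le B$. Indeed, Lemma \ref{lem:wide}(i) applies to the two neighbors $\ell$ of $\lambda$, and each has $\max(1,e^\ell)\ge e^{-R}(1+e^\lambda)/2$. The total weight is
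\[
(1+o(1))\,\frac{m^2}4\Big(\frac1{\pi_+y_+}+\frac1{\pi_-y_-}\Big)=(1+o(1))\,\frac{2\Gamma m^2}\xi.
\]
All weights are $O(m/\xi)$ and all gaps exceed $R/2$. By \eqref{eq:foc}, the expression in \eqref{eq:budget} is therefore $O(\eps e^\Lambda m/\xi)=O(\xi/m)=o(1)$. Lemma \ref{lem:sufficient} gives $\Err\le(1+o(1))\Psi$.

\emph{Lower bound.} We now know that $r\le e^{-\Lambda_m+o(m)}$, so $\Lambda'\ge\Lambda_m-o(m)$. Redefine
\[
\xi:=\Lambda_m-\frac{\ell_{\max}-\ell_{\min}}2,
\]
which is positive by Lemma \ref{lem:necessary}(i). The last two bounds in Lemma \ref{lem:necessary}(ii) show that there are memory states with $\ell_i\le-\Lambda'$ and with $\ell_i\ge\Lambda'$, and that
\begin{equation}\label{eq:tails}
\sum_{|\ell_i|\ge\Lambda'}\min(a_i,b_i)\ge(1-o(1))\big(e^{\ell_{\min}}+e^{-\ell_{\max}}\big)\ge(2-o(1))\,e^{\xi-\Lambda_m}.
\end{equation}
The left side is at most $2r$, so $\xi=o(m)$.

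Consider the two blocks of memory states with LLRs in $(-\Lambda',0)$ and in $(0,\Lambda')$. All gaps are less than $R$, so each block spans more than $\Lambda'-2R$ and has at least $m/2-o(m)$ gaps. Let $y_+$ and $y_-$ be the quantities $y$ of Lemma \ref{lem:wide}(ii) for these blocks. The sum of $R-g$ over all gaps $g$ of the automaton is at most $2\xi$, so $y_++y_-\le2\xi$. By $(*)$, Lemma \ref{lem:wide}(ii) and \eqref{eq:CS},
\[
\sum_{|\ell_i|<\Lambda'}\min(a_i,b_i)\ge(1-o(1))\,\frac{\eps m^2}4\Big(\frac1{\pi_+y_+}+\frac1{\pi_-y_-}\Big)\ge(2-o(1))\,\frac{\Gamma\eps m^2}\xi.
\]
Adding \eqref{eq:tails} gives $r\ge(1-o(1))\Psi$. Since $\eps=o(\Psi)$, we conclude that $\Err\sim\Psi\sim\Phi$.

This completes the proof of Theorem \ref{thm:main} and gives Theorem \ref{thm:thresholds}(ii). If $c<2/R$, then $\eps m^2e^{\Lambda_m}\to0$, so $\Psi\sim e^{-\Lambda_m}$. Together with Case 1, this gives Theorem \ref{thm:thresholds}(i). \qed

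\begin{proof}[Proof of Proposition \ref{prop:binary}]
Put $v:=2\alpha-1$. Here $K_+=K_-=K$ and $D=vL$, with
\[
K(x)=\alpha e^x-(1-\alpha)\ \text{ on }[-L,0],\qquad K(x)=\alpha-(1-\alpha)e^x\ \text{ on }[0,L].
\]
By convexity, $C(c)=\kappa(c/2)$. Define
\[
T(g):=\frac g{vL}\ \text{ on }[0,L],\qquad T(g):=\frac1{K(L-g)}=\frac1{(1-\alpha)(e^{2L-g}-1)}\ \text{ on }[L,2L).
\]
This function is increasing. It is convex because both pieces are, and the right derivative $\alpha/v^2$ at $L$ is at least $1/(vL)$, since $v=\alpha(1-e^{-L})\le\alpha L$. In view of Lemma \ref{lem:kappa}(iii), we must show that $\tau(g)=\lim_nW(n,ng)/n$ equals $T(g)$ for $L<g<2L$.

On $[0,g]$, the function $K(x)+K(x-g)$ decreases up to $x=L$ and increases afterward. On the overlap $[g-L,L]$ this holds because it equals $v-(1-\alpha)(1-e^{L-g})e^x$, and elsewhere only one term is nonzero. Its minimum is thus $1/T(g)$, and equal spacing gives $\tau(g)\le T(g)$.

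For the lower bound, let $G$ equal $K/v$ on $(-\infty,0]$ and $1$ on $[0,\infty)$. Then $K(x)=v[G(x)-G(x-L)]$. On $[-L,0]$, the function $G$ is both convex and log-concave, so
\begin{equation}\label{eq:G}
G(-s)\le1-s/L\quad(0\le s\le L),\qquad G(-s-s')\le G(-s)G(-s')\quad(s,s'\ge0).
\end{equation}
Take any cover of $[0,\Lambda]$, with its points in increasing order, and put $M(\lambda):=\sum_iw_iG(\lambda-x_i)$. This function is nondecreasing and lies between $0$ and $\sum_iw_i$. The covering condition says that $M(\lambda)-M(\lambda-L)\ge1/v$ on $[0,\Lambda]$.

Consider consecutive points $x_j\le\cdots\le x_k<x_{k+1}$ in $[0,\Lambda]$ whose last gap is $L+\eta$ with $0\le\eta<L$. We claim that
\begin{equation}\label{eq:block}
M(x_{k+1})-M(x_j)\ge\frac{x_k-x_j}{vL}+T(L+\eta).
\end{equation}
Write $x_k-x_j=qL+s$ with $q$ an integer and $0\le s<L$. Let $\lambda_*:=x_j+(q+1)L=x_{k+1}-\eta-s$, which lies in $(x_k,x_{k+1}]$. Applying the covering condition $q+1$ times gives $M(\lambda_*)-M(x_j)\ge(q+1)/v$.

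With $d_i:=x_i-x_{k+1}$, the condition at $x_k+L$ reads $\sum_{i>k}w_iG(-d_i-\eta)\ge1/v$. Hence, by \eqref{eq:G},
\begin{align*}
M(x_{k+1})-M(\lambda_*)&=\sum_{i>k}w_i\big[G(-d_i)-G(-d_i-\eta-s)\big]\\
&\ge\Big(\frac1{G(-\eta)}-1+\frac sL\Big)\sum_{i>k}w_iG(-d_i-\eta)\ge T(L+\eta)-\frac{1-s/L}v.
\end{align*}
Adding the two estimates proves \eqref{eq:block}.

Split the gaps $g_k$ between points in $[0,\Lambda]$ into blocks, ending a block after every gap of length at least $L$. Apply \eqref{eq:block} to each such block. Over a final block of shorter gaps with total length $x$, the function $M$ increases by at least $\lfloor x/L\rfloor/v$. The gaps add up to at least $\Lambda-4L$. If the cover has at most $n$ points, Jensen's inequality and $T(0)=0$ give
\[
\sum_iw_i\ge\sum_kT(g_k)-\frac1v\ge n\,T\Big(\frac{\Lambda-4L}n\Big)-\frac1v.
\]
Taking $\Lambda=ng$ and $n\to\infty$ yields $\tau(g)\ge T(g)$.
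\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Write $p=e^{L-g}$ with $g\in[L,2L)$, and let $T=T(g)$ be as above, so that $1/T=\alpha p-(1-\alpha)$. We first show that for $n\ge2$ the error of the $p$-counter is at most
\begin{equation}\label{eq:counter}
\frac1{1+e^{g(n-1/2)}}+\eps\,(n+O(1))\,T,
\end{equation}
where the constant depends only on $\alpha$.

The process $Y_t:=\theta_tX_t$ is a Markov chain. In each period it changes sign with probability $\eps$, and then moves by the birth--death kernel $Q$ that governs the counter under $P_+$. Let $\mu$ be a reversible measure for $Q$. Write $k^+$ for the memory state above $k$, put $\varphi_k:=\mu_kQ(k,k^+)$, and normalize so that $\varphi_{-1}=1$.

We have $\varphi_{-n}=\mu_{-n}/T$, and detailed balance gives $\varphi_k-\varphi_{k-1}=\mu_k/T$ for $-n<k\le-1$. Hence $\sum_{j\le k}\mu_j=T\varphi_k$ for negative $k$, and the negative states have total mass $T$. On the positive side, $\varphi_k=e^{gk}$ for $1\le k<n$, and $\mu_n=Te^{L+g(n-1)}\ge Te^{g(n-1/2)}$. Let $f$ be the indicator of the negative states, and let $\bar f$ be its mean under the normalized $\mu$. It follows that $\bar f$ is at most the first term in \eqref{eq:counter}.

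A solution of $V-QV=f-\bar f$ satisfies
\[
V(k)-V(k^+)=\frac1{\varphi_k}\sum_{j\le k}\mu_j\,(f(j)-\bar f).
\]
This lies in $[0,T]$ for negative $k$ and in $[0,Te^{-gk}]$ for positive $k$. So $\max V-\min V\le(n+O(1))T$. Let $\rho$ be the stationary law of $Y_t$, and let $\rho'$ be its image under the random sign change, so that $\rho=\rho'Q$. Then
\[
\rho'f-\bar f=\rho'V-\rho V\le\eps\,(\max V-\min V).
\]
The error is $\rho f\le\rho'f+\eps$, and $T\ge1$. This proves \eqref{eq:counter}.

Now let $\Lambda$ attain $\Phi$ up to a factor $1+o(1)$. Since $\Phi\to0$, we have $\Lambda\to\infty$. If $g:=2\Lambda/(m-1)\ge L$, use this $g$ and $n=m/2$. Otherwise use $g=L$ and $n=\lceil\Lambda/L+1/2\rceil\le m/2$. In both cases $g(n-1/2)\ge\Lambda$, and Proposition \ref{prop:binary} gives $nT(g)\sim\Lambda C((m-1)/\Lambda)$. So \eqref{eq:counter} is at most $(1+o(1))\Phi$, and Theorem \ref{thm:main} completes the proof.
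\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Here $K_+=K_-=K$, and $Z$ is normal with mean $2\gamma^2$ and variance $4\gamma^2$ under $P_+$. By \eqref{eq:K}, for $x>0$,
\[
(1-e^{-1})P_+[Z>x+1]\le K(x)\le P_+[Z>x].
\]
Also $K(-x)=e^{-x}K(x)$. Hence $\log K(x)\sim-x^2/(8\gamma^2)$ as $|x|\to\infty$.

For the upper bound, fix $\beta'\in(0,\beta)$ and put $\Lambda:=\beta'\log(1/\eps)$. Take $m$ equally spaced points from $-\Lambda$ to $\Lambda$, with spacing $g$, and give each the weight
\[
w:=\frac{2e^{g/2}}{\min\{K(g/2),K(-g/2)\}}.
\]
The point nearest to $\lambda$ ensures \eqref{eq:cover}. We have $\log w\sim\frac{\beta'^2}{8\gamma^2c^2}\log(1/\eps)$, so eventually $\eps w\le\eps^\beta$. Then \eqref{eq:budget} holds, and Lemma \ref{lem:sufficient} gives $\Err\le\eps^{\beta'}+m\eps^\beta$.

For the lower bound, suppose that $\Err\le\eps^{\beta'}$ along a subsequence, with $\beta'\in(\beta,1)$. Take attainable pairs with $r\le3\eps^{\beta'}$, and put $\Lambda:=\beta'\log(1/\eps)-\log12$. By symmetry, we may assume that at most $m/2$ of the $\ell_i$ are negative. Then some $\lambda\in[-\Lambda,0]$ is at distance at least $x:=\Lambda/(m+2)$ from every $\ell_i$. Lemma \ref{lem:necessary}(ii), with \eqref{eq:dual} applied to the terms with $\ell_i\ge0$, gives
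\[
\frac\eps2\le\sum_ia_iK(\lambda-\ell_i)\le2r\max\{K(x),K(-x)\}\le\eps^{\beta'+\beta'^2/(8\gamma^2c^2)-o(1)}.
\]
The exponent tends to a limit greater than one, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berg et~al.(2024)]{BOS}
Berg, T., O. Ordentlich, and O. Shayevitz (2024): ``Statistical inference with limited memory: A survey,'' arXiv:2312.15225.

\bibitem[Blackwell(1953)]{Blackwell}
Blackwell, D. (1953): ``Equivalent comparisons of experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.

\bibitem[Chatterjee et~al.(2022)]{CGH}
Chatterjee, K., K. Guryev, and T.-W. Hu (2022): ``Bounded memory in a changing world: Biases in behaviour and belief,'' \emph{Journal of Economic Theory}, 206.

\bibitem[Choquet and Deny(1960)]{CD}
Choquet, G., and J. Deny (1960): ``Sur l'\'equation de convolution $\mu=\mu*\sigma$,'' \emph{Comptes Rendus de l'Acad\'emie des Sciences}, 250, 799--801.

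\bibitem[Cover et~al.(1976)]{CFH}
Cover, T. M., M. A. Freedman, and M. E. Hellman (1976): ``Optimal finite memory learning algorithms for the finite sample problem,'' \emph{Information and Control}, 30, 49--85.

\bibitem[Feng and Meng(2026)]{FM}
Feng, P., and C. Meng (2026): ``Recursive memory for prediction and generation,'' arXiv:2611.13760.

\bibitem[Halpern et~al.(2012)]{HPS}
Halpern, J. Y., R. Pass, and L. Seeman (2012): ``I'm doing as well as I can: Modeling people as rational finite automata,'' in \emph{Proceedings of the AAAI Conference on Artificial Intelligence}.

\bibitem[Hellman and Cover(1970a)]{HCa}
Hellman, M. E., and T. M. Cover (1970a): ``Learning with finite memory,'' \emph{Annals of Mathematical Statistics}, 41, 765--782.

\bibitem[Hellman and Cover(1970b)]{HCb}
Hellman, M. E., and T. M. Cover (1970b): ``Comments on automata in random media,'' \emph{Problems of Information Transmission}, 6, 107--114.

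\bibitem[Huang(2022)]{Huang}
Huang, W. (2022): ``Action volatility in a changing world,'' arXiv:2208.14570, revised version.

\bibitem[Khasminskii and Zeitouni(1996)]{KZ}
Khasminskii, R., and O. Zeitouni (1996): ``Asymptotic filtering for finite state Markov chains,'' \emph{Stochastic Processes and their Applications}, 63, 1--10.

\bibitem[Kutay et~al.(2026)]{KES}
Kutay, E., A. Eryilmaz, and N. Shroff (2026): ``Finite-memory control of POMDPs: Fundamental limits and efficient design,'' arXiv:2611.03414.

\bibitem[Monte and Said(2014)]{MS}
Monte, D., and M. Said (2014): ``The value of (bounded) memory in a changing world,'' \emph{Economic Theory}, 56, 59--82.

\bibitem[Pambukyan and Nersisyan(2026)]{PN}
Pambukyan, A., and H. Nersisyan (2026): ``Sliding-window detection of hidden regimes under stochastic switching,'' arXiv:2611.34905.

\bibitem[Tsetlin(1961)]{Tsetlin}
Tsetlin, M. L. (1961): ``On the behavior of finite automata in random media,'' \emph{Avtomatika i Telemekhanika}, 22, 1345--1354.

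\bibitem[Wilson(2014)]{Wilson}
Wilson, A. (2014): ``Bounded memory and biases in information processing,'' \emph{Econometrica}, 82, 2257--2294.

\end{thebibliography}

\end{document}
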